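\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{assum}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SJ}{\mathcal{SJD}}
\newcommand{\psith}{\psi^{(T)}_h}

\begin{document}

\title[A short proof of optimal tuning for HMC]{A Short Proof of the Optimal Tuning Theorem for Hybrid Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beskos, Pillai, Roberts, Sanz-Serna and Stuart proved that, for a product of $d$ identical factors and a leapfrog step-size $h=l\,d^{-1/4}$, the mean acceptance probability of Hybrid Monte Carlo converges as $d\to\infty$, and that the most efficient choice of $l$ makes the limit equal to $0.651$ (to three decimal places). We give a short, self-contained proof, based on two exact identities. The first puts the characteristic function of the energy error in a form to which dominated convergence applies at once. The second writes the energy error as a boundary term plus a quadrature sum. No expansion of moments, no Lindeberg condition and no asymptotic expansion of the numerical solution is needed. The proof also asks less of the potential: three derivatives instead of four, and no tail condition.
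\end{abstract}
\maketitle

\section{Introduction}

Hybrid Monte Carlo (HMC) was introduced in lattice field theory \cite{DKPR} and is now a standard sampling method in statistics \cite{Neal}. It proposes moves by integrating Hamilton's equations with the leapfrog scheme, and it accepts or rejects them according to the energy error incurred. That error grows with the dimension, so the step-size has to shrink. The basic case is the product target
\begin{equation}\label{eq:iid}
\Pi(Q)\propto\exp\Bigl(-\sum_{j=1}^d V(q_j)\Bigr),\qquad V:\R^m\to\R ,
\end{equation}
for which heuristic arguments \cite{Creutz,Gupta} suggest the step-size
\begin{equation}\label{eq:scale}
h=l\cdot d^{-1/4}.
\end{equation}
Beskos, Pillai, Roberts, Sanz-Serna and Stuart \cite{BPRSS} made this rigorous. They showed that the mean acceptance probability tends to $2\Phi(-l^2\sqrt\Sigma/2)$, where $\Phi$ is the standard normal distribution function and $\Sigma$ does not depend on $l$. They deduced that $l$ is best tuned so that this limit is $0.651$. We give a simpler proof of these results (Theorems \ref{thm:lim}, \ref{thm:opt} and \ref{thm:sjd}).

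The proof in \cite{BPRSS} has a probabilistic half and a numerical half. In the first, the mean and variance of the energy error $\Delta$ of one particle are expanded, the mean is shown to be asymptotically half the variance, and Lindeberg's theorem is applied. Later rigorous treatments keep this plan. Bou-Rabee and Sanz-Serna \cite{BS} extend it to other integrators. Vogrinc and Kendall \cite{VK} carry it out for general Metropolis--Hastings ratios, through an integral remainder formula, a truncation, and the central limit theorem for triangular arrays. The recent streamlined account of Dobson, Sanz-Serna and Zygalakis \cite{DSZ}, which treats one-step proposals, assumes a third moment in order to simplify the passage to the limit. We replace this half by the formula
\begin{equation}\label{eq:cf}
\E\,e^{i\theta\Delta}=\E\bigl[\cos(\theta\Delta)+i\sin(\theta\Delta)\tanh(\Delta/2)\bigr].
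\end{equation}
The integrand on the right is $1+\mathcal O(\Delta^2)$, uniformly on the real line. The cancellation that the other proofs have to estimate has thus already taken place, and one use of dominated convergence gives the Gaussian limit together with its mean and variance.

The numerical half verifies that $\Delta/h^2$ converges and is dominated. It is the longest part of \cite{BPRSS}, where the global error is expanded by means of a variational equation and each remainder is tracked as a function of the initial point. We use instead the exact formula \eqref{eq:exact}, which already displays the factor $h^2$. After that, the leapfrog scheme only has to converge, and the textbook argument for Euler's method shows that it does.

The ingredients have earlier sources. The identity for odd functions behind \eqref{eq:cf} is a form of the symmetry used in \cite[Lemma 3.3]{BPRSS} and \cite{VK}. Its $\tanh$ form is known in stochastic thermodynamics \cite{MK,Sal1}, where the same symmetry is also used to bound moment generating functions \cite{Sal2}. Summing local energy errors along the trajectory is the approach of Riou-Durand and Vogrinc \cite{RV}, who apply the framework of \cite{VK} to a family of samplers containing HMC. The interpretation of the local error through the trapezoidal rule is also known; see for instance \cite[Lemma 3.5]{HB}. So is the sub-Gaussian bound on $\nabla V$ that removes the tail conditions; see \cite{AC,CW}. Our contribution is the proof assembled from these facts, and in particular the derivation of the limit law from \eqref{eq:cf}, which we have not seen elsewhere. All of these facts are proved below. The only limit theorems quoted are dominated convergence and L\'evy's continuity theorem.

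Section \ref{sec:define} describes the algorithm. Sections \ref{sec:limit} and \ref{sec:optimal} state the limit theorem and its consequences for tuning. Section \ref{sec:leap} verifies their hypotheses for the leapfrog scheme, Section \ref{sec:proofs} contains the probabilistic proofs, and Section \ref{sec:conclusion} concludes. Numbered references to \cite{BPRSS} are to its 2010 arXiv version.

\section{Hybrid Monte Carlo (HMC)}\label{sec:define}

\subsection{Hamiltonian dynamics}
Let $V$ be continuously differentiable with $e^{-V}$ integrable. Fix a symmetric positive definite $m\times m$ matrix $M$ and a time $T>0$. A particle has state $x=(q,p)\in\R^{2m}$ and energy
\[
H(x)=\tfrac12\langle p,M^{-1}p\rangle+V(q).
\]
We add a constant to $V$ so that $e^{-H}$ is a probability density; expectations of functions of $x$ refer to this density. We write $\varphi_t$ for the flow of $\dot q=M^{-1}p$, $\dot p=-\nabla V(q)$, and $\mathcal P_q$ for the projection $(q,p)\mapsto q$.

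One leapfrog step $\psi_h:(q,p)\mapsto(q',p')$ consists of three shears:
\begin{equation}\label{eq:leap}
v=p-\tfrac h2\nabla V(q),\qquad q'=q+hM^{-1}v,\qquad p'=v-\tfrac h2\nabla V(q').
\end{equation}
Put $L=\lfloor T/h\rfloor$ and $\psith=\psi_h^L$. Each shear preserves volume, and conjugation by $S(q,p)=(q,-p)$ turns it into its inverse. The shears making up $\psith$ form a palindrome, so $S\circ\psith\circ S=(\psith)^{-1}$. Hence
\begin{equation}\label{eq:inv}
\iota:=S\circ\psith\quad\text{is a volume preserving involution.}
\end{equation}
Since $H\circ S=H$, the energy error is
\[
\Delta(x,h):=H(\psith(x))-H(x)=H(\iota(x))-H(x).
\]

\subsection{The HMC algorithm}
Given the current state $Q^n=(q_j)_{j=1}^d$, draw independent momenta $p_j\sim N(0,M)$, and set $x_j=(q_j,p_j)$, $X=(x_j)_{j=1}^d$ and $Y=(\psith(x_j))_{j=1}^d$. With probability
\[
a(X,Y)=1\wedge e^{-W_d},\qquad W_d=\sum_{j=1}^d\Delta(x_j,h),
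\]
take the positions of $Y$ as $Q^{n+1}$; otherwise set $Q^{n+1}=Q^n$. This chain leaves \eqref{eq:iid} invariant \cite{DKPR}. We always consider it in stationarity, so that the $x_j$ are independent with density $e^{-H}$.

\section{Hybrid Monte Carlo in the limit $d\to\infty$}\label{sec:limit}

\subsection{Energy increments}
The next two hypotheses are Conditions 3.1 and 3.2 of \cite{BPRSS}. Section \ref{sec:leap} derives them from assumptions on $V$.

\begin{cond}\label{cond:lim}
For every $x$, the limit $\alpha(x)=\lim_{h\to0}\Delta(x,h)/h^2$ exists.
\end{cond}

\begin{cond}\label{cond:dom}
There is a function $D$ with $\E D<\infty$ such that $\Delta(x,h)^2/h^4\le D(x)$ for all $x$ and all $0<h\le1$.
\end{cond}

Under these conditions $\Sigma:=\E\,\alpha^2$ is finite. Property \eqref{eq:inv} enters the proof only through the following lemma.

\begin{lem}\label{lem:odd}
Let $\Delta=\Delta(x,h)$, and let $g:\R\to\R$ be an odd measurable function with $\E|g(\Delta)|<\infty$. Then
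\[
\E\,g(\Delta)=\E\bigl[g(\Delta)\tanh(\Delta/2)\bigr].
\]
\end{lem}
\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

\subsection{Expected acceptance probability}
The main result is Theorem 3.6 of \cite{BPRSS}.

\begin{thm}\label{thm:lim}
Suppose that Conditions \ref{cond:lim} and \ref{cond:dom} hold and that $h=l\cdot d^{-1/4}$ with $l>0$. Then $W_d$ converges in law to $N(l^4\Sigma/2,\,l^4\Sigma)$, and
\[
\lim_{d\to\infty}\E\,a(X,Y)=2\,\Phi\bigl(-l^2\sqrt\Sigma/2\bigr)=:a(l).
\]
\end{thm}
\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

\begin{rem}
We shall not need the moments of $\Delta$, but the lemma gives them too. With $g(u)=u$ it reads $\E\Delta=\E[\Delta\tanh(\Delta/2)]$, and $0\le u\tanh(u/2)\le u^2/2$. Dominated convergence gives $\E\Delta/h^4\to\Sigma/2$ and $\E\Delta^2/h^4\to\Sigma$, which is Proposition 3.4 of \cite{BPRSS}.
\end{rem}

\subsection{The displacement of one particle}
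To measure how far the chain moves we need a hypothesis on positions.

\begin{cond}\label{cond:pos}
The function $\mathcal P_q\varphi_T(x)-q$ belongs to $L^2(e^{-H})$, and $\mathcal P_q\psith(x)-q$ converges to it in that space as $h\to0$.
\end{cond}

Because $\varphi_T$ preserves $e^{-H}$, this is implied by the hypotheses used at the same point in \cite{BPRSS}, namely an $\mathcal O(h^2)$ error bound in $L^4$ and finite fourth moments of $e^{-V}$.

\begin{prop}\label{prop:disp}
Under the hypotheses of Theorem \ref{thm:lim} and Condition \ref{cond:pos},
\[
\lim_{d\to\infty}\E\,|q_1^{n+1}-q_1^n|^2=C_J\,a(l),\qquad C_J:=\E\,|\mathcal P_q\varphi_T(x)-q|^2 .
\]
\end{prop}
\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

\section{Optimal tuning of HMC}\label{sec:optimal}

We use the two measures of efficiency proposed in \cite{BPRSS}. Both charge each proposal the computing time
\[
\mathsf C_{l,d}=\lceil Td^{1/4}/l\rceil\,d\,C_{LF}+d\,C_O ,
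\]
where $C_{LF}>0$ is the cost of one leapfrog step for one particle and $C_O\ge0$ is the overhead per particle.

\subsection{Asymptotically optimal acceptance probability}
The first measure is the long-run cost per accepted proposal, $\mathsf E^*_{l,d}=\mathsf C_{l,d}/\E\,a(X,Y)$.

\begin{thm}\label{thm:opt}
Under the hypotheses of Theorem \ref{thm:lim},
\[
\lim_{d\to\infty}d^{-5/4}\,\mathsf E^*_{l,d}=\frac{T\,C_{LF}}{l\,a(l)} .
\]
If $\Sigma>0$, then $l\,a(l)$ has a unique maximiser $l_{opt}$. The value $a(l_{opt})$ does not depend on $V$, $M$ or $T$, and to three decimal places it is $0.651$.
\end{thm}
\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

The requirement $\Sigma>0$ is implicit in \cite{BPRSS}. If $\Sigma=0$, then $a(l)\equiv1$ and there is no maximiser.

\subsection{Squared jumping distance}
Let $\mathsf N(t)$ be a Poisson process of rate $1/\mathsf C_{l,d}$, independent of the chain. For fixed $\delta>0$, the second measure is
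\[
\SJ_d(\delta)=\E\,\bigl|q_1^{\mathsf N(t+\delta)}-q_1^{\mathsf N(t)}\bigr|^2 .
\]
It leads to the same function $l\,a(l)$, and so to the same tuning rule.

\begin{thm}\label{thm:sjd}
Under the hypotheses of Proposition \ref{prop:disp},
\[
\lim_{d\to\infty}d^{5/4}\,\SJ_d(\delta)=\frac{C_J\,\delta}{T\,C_{LF}}\;l\,a(l).
\]
\end{thm}
\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

\section{Estimates for the leapfrog algorithm}\label{sec:leap}

\begin{assum}\label{assum}
The potential $V$ is of class $C^3$, the function $e^{-V}$ is integrable, and the derivatives $V''$ and $V'''$ are bounded in norm by a constant $B$.
\end{assum}

Proposition 5.5 of \cite{BPRSS} requires in addition a bounded continuous fourth derivative and one of two conditions on the tails of $V$.

The change of variables $(q,p)\mapsto(M^{1/2}q,M^{-1/2}p)$ turns the flow and the scheme \eqref{eq:leap} into those with unit mass matrix. It preserves Assumptions \ref{assum} (with another $B$) and our three conditions. In this section we therefore take $M=I$.

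\begin{prop}\label{prop:leap}
Assumptions \ref{assum} imply Conditions \ref{cond:lim}, \ref{cond:dom} and \ref{cond:pos}. Moreover, with $(q(t),p(t))=\varphi_t(x)$,
\begin{equation}\label{eq:alpha}
\alpha(x)=\frac{|\nabla V(q(T))|^2-|\nabla V(q)|^2}{8}-\frac1{12}\int_0^TV'''(q(t))[p(t),p(t),p(t)]\,dt .
\end{equation}
\end{prop}

\begin{proof}
Subscripts now denote time levels: $x_n=(q_n,p_n)=\psi_h^n(x)$, $g_n=\nabla V(q_n)$ and $v_n=p_n-\frac h2g_n$. The vector field $F(x)=(p,-\nabla V(q))$ is globally Lipschitz. Throughout, $0<h\le1$, and $K$ denotes constants that depend only on $B$ and $T$.

\emph{An exact formula.} Since $p_n=v_n+\frac h2g_n$ and $p_{n+1}=v_n-\frac h2g_{n+1}$,
\begin{align*}
H(x_{n+1})-H(x_n)={}&\Bigl\{V(q_{n+1})-V(q_n)-\frac h2\langle g_n+g_{n+1},v_n\rangle\Bigr\}\\
&+\frac{h^2}8\bigl(|g_{n+1}|^2-|g_n|^2\bigr).
\end{align*}
The braces contain the error of the trapezoidal rule for $\int_0^h\langle\nabla V(q_n+rv_n),v_n\rangle\,dr$. The integrand is a scalar $C^2$ function, so this error is $-\frac{h^3}{12}V'''(\xi_n)[v_n,v_n,v_n]$ for some $\xi_n$ on the segment from $q_n$ to $q_{n+1}$. Summing over $n$ gives
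\begin{equation}\label{eq:exact}
\frac{\Delta(x,h)}{h^2}=\frac{|g_L|^2-|g_0|^2}{8}-\frac h{12}\sum_{n=0}^{L-1}V'''(\xi_n)[v_n,v_n,v_n].
\end{equation}

\emph{Domination.} By \eqref{eq:leap},
\begin{equation}\label{eq:euler}
|x_{n+1}-x_n-hF(x_n)|=\tfrac h2\,\bigl|(hg_n,\;g_{n+1}-g_n)\bigr|\le Kh^2|F(x_n)| .
\end{equation}
As $F$ is Lipschitz, it follows that $|F(x_{n+1})|\le(1+Kh)|F(x_n)|$. Hence $|F(x_n)|$, $|g_n|$ and $|v_n|$ are at most $K|F(x)|$ for $n\le L$, and therefore
\begin{equation}\label{eq:dom}
\frac{|\Delta(x,h)|}{h^2}\le K\bigl(|F(x)|^2+|F(x)|^3\bigr),\qquad |q_L-q|\le K|F(x)| .
\end{equation}
All moments of $|F(x)|$ are finite. Indeed, $p$ is Gaussian. For $b\in\R^m$, Taylor's theorem gives $\langle b,\nabla V(q)\rangle-V(q)\le\frac B2|b|^2-V(q-b)$, and on exponentiating and integrating in $q$ we find $\E\,e^{\langle b,\nabla V(q)\rangle}\le e^{B|b|^2/2}$. This proves Condition \ref{cond:dom}.

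\emph{Convergence.} Fix $x$. By \eqref{eq:euler}, $x_{n+1}=x_n+hF(x_n)+\mathcal O(h^2)$ uniformly in $n<L$. The exact values $\varphi_{nh}(x)$ satisfy the same relation. So the errors $e_n=|x_n-\varphi_{nh}(x)|$ obey $e_0=0$ and $e_{n+1}\le(1+Kh)e_n+\mathcal O(h^2)$, whence $\max_{n\le L}e_n=\mathcal O(h)$. In particular $q_L\to q(T)$, which with \eqref{eq:dom} and dominated convergence proves Condition \ref{cond:pos}. Also $\xi_n=q(nh)+\mathcal O(h)$ and $v_n=p(nh)+\mathcal O(h)$, uniformly in $n<L$. Since $V'''$ is uniformly continuous on bounded sets and $Lh\to T$, the right-hand side of \eqref{eq:exact} converges to that of \eqref{eq:alpha}. This proves Condition \ref{cond:lim}.
\end{proof}

\begin{exam}
For $m=1$ and $V(q)=q^2/2$, formula \eqref{eq:alpha} gives $\alpha=(q(T)^2-q^2)/8$. Here $q$ and $q(T)$ are standard normal with correlation $\cos T$, so $\Sigma=\sin^2(T)/16$. At $T=1$ this is the value found by computer algebra in \cite[Example 3.5]{BPRSS}.
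\end{exam}

\section{Proofs of Probabilistic Results}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:odd}]
Since $1-\tanh(u/2)=2/(1+e^u)$,
\[
\E\bigl[g(\Delta)\bigl(1-\tanh(\Delta/2)\bigr)\bigr]=2\int_{\R^{2m}}\frac{g\bigl(H(\iota(x))-H(x)\bigr)}{e^{H(x)}+e^{H(\iota(x))}}\,dx .
\]
The integral converges absolutely. By \eqref{eq:inv}, the substitution $x\mapsto\iota(x)$ preserves $dx$ and reverses the sign of the integrand. So the integral is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
Fix $\theta\in\R$. Lemma \ref{lem:odd} with $g(u)=\sin\theta u$ gives \eqref{eq:cf}, that is,
\[
\E\,e^{i\theta\Delta}=1+\E\bigl[\Delta^2\,k(\Delta)\bigr],\qquad
k(u)=\frac{\cos\theta u-1+i\sin(\theta u)\tanh(u/2)}{u^2}.
\]
With $k(0)=(i\theta-\theta^2)/2$, the function $k$ is continuous and bounded on $\R$. By Conditions \ref{cond:lim} and \ref{cond:dom} and dominated convergence, $h^{-4}\,\E[\Delta^2k(\Delta)]\to\Sigma\,k(0)$. Put $s=l^2\sqrt\Sigma$. Since $h^4=l^4/d$, independence gives
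\[
\E\,e^{i\theta W_d}=\Bigl(1+\frac{s^2k(0)+o(1)}{d}\Bigr)^{d}\longrightarrow\exp\Bigl(\frac{i\theta s^2}2-\frac{\theta^2s^2}2\Bigr).
\]
By L\'evy's continuity theorem, $W_d$ converges in law to $s^2/2+sZ$ with $Z\sim N(0,1)$. The function $1\wedge e^{-u}$ is bounded and continuous, and $e^{-s^2/2-sz}\,\Phi'(z)=\Phi'(z+s)$. Hence
\[
\E\,a(X,Y)\longrightarrow\int_{-\infty}^{-s/2}\Phi'(z)\,dz+\int_{-s/2}^\infty\Phi'(z+s)\,dz=2\,\Phi(-s/2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disp}]
Let $A_d(x_1)=\E[a(X,Y)\mid x_1]\in[0,1]$. The function $1\wedge e^{-u}$ is $1$-Lipschitz and the particles are independent, so for every $x_1$
\[
|A_d(x_1)-\E\,a(X,Y)|\le|\Delta(x_1,h)|+\E|\Delta|\longrightarrow0 .
\]
Thus $A_d\to a(l)$ pointwise, by Theorem \ref{thm:lim}. Now
\[
\E\,|q_1^{n+1}-q_1^n|^2=\E\bigl[\,|\mathcal P_q\psith(x)-q|^2\,A_d(x)\bigr].
\]
By Condition \ref{cond:pos}, replacing $\psith$ by $\varphi_T$ changes the right-hand side by $o(1)$. Dominated convergence then gives the limit $C_J\,a(l)$.
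\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The limit follows from Theorem \ref{thm:lim} and $d^{-5/4}\mathsf C_{l,d}\to TC_{LF}/l$. With $z=l^2\sqrt\Sigma/2$, we have $a(l)=2\Phi(-z)$, and $l\,a(l)$ is a constant multiple of $\sqrt z\,\Phi(-z)$. The derivative of this function has the sign of
\[
\frac{\Phi(-z)}{\Phi'(z)}-2z=\int_0^\infty e^{-zu-u^2/2}\,du-2z ,
\]
which decreases strictly from a positive value to $-\infty$. So there is a unique maximiser $z_*$, and it does not depend on $V$, $M$ or $T$. To five decimal places, the pair $\bigl(\Phi(-z),\,2z\Phi'(z)\bigr)$ is $(0.32571,\,0.32551)$ at $z=0.4518$ and $(0.32556,\,0.32574)$ at $z=0.4522$. Hence $z_*$ lies between these two points, and $0.6511<2\Phi(-z_*)<0.6515$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sjd}]
Put $m_k=\E|q_1^k-q_1^0|^2$ and $\lambda=\delta/\mathsf C_{l,d}$. By stationarity, $\SJ_d(\delta)=\sum_{k\ge1}e^{-\lambda}\lambda^km_k/k!$, and by Minkowski's inequality $m_k\le k^2m_1$. Therefore
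\[
\lambda e^{-\lambda}\,m_1\le\SJ_d(\delta)\le(\lambda+\lambda^2)\,m_1 .
\]
Finally, $d^{5/4}\lambda\to\delta l/(TC_{LF})$, and $m_1\to C_J\,a(l)$ by Proposition \ref{prop:disp}.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

The $d^{-1/4}$ scaling and the value $0.651$ follow from the identities \eqref{eq:cf} and \eqref{eq:exact} by elementary arguments. We close with three comments on the scope of the proof.

\begin{itemize}
\item The proof of Theorem \ref{thm:lim} uses nothing about the integrator except \eqref{eq:inv} and the two conditions. If these hold with $h^\nu$ in place of $h^2$, the same lines give the limit $2\Phi(-l^\nu\sqrt\Sigma/2)$ for $h=l\,d^{-1/(2\nu)}$.

\item The function $u^2k(u)$ is bounded by a multiple of $u^2\wedge1$. Theorem \ref{thm:lim} therefore remains true if Condition \ref{cond:dom} is imposed only on $(\Delta^2\wedge1)/h^4$. In particular, $\Delta$ need not have any moments.

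\item Like \cite{BPRSS}, we have verified the conditions only for potentials with bounded Hessian, and we have not identified the limiting dynamics of a particle over many transitions.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AC} J.~M. Altschuler and S.~Chewi, \emph{Shifted composition II: shift Harnack inequalities and curvature upper bounds}, arXiv:2401.00071.

\bibitem{BPRSS} A.~Beskos, N.~S. Pillai, G.~O. Roberts, J.~M. Sanz-Serna and A.~M. Stuart, \emph{Optimal tuning of the hybrid Monte Carlo algorithm}, Bernoulli \textbf{19} (2013), 1501--1534; arXiv:1001.4460.

\bibitem{BS} N.~Bou-Rabee and J.~M. Sanz-Serna, \emph{Geometric integrators and the Hamiltonian Monte Carlo method}, Acta Numerica \textbf{27} (2018), 113--206.

\bibitem{CW} S.~Chewi and A.~Wibisono, \emph{Complexity of non-log-concave sampling in Fisher information}, arXiv:2605.15859, Appendix B.1.

\bibitem{Creutz} M.~Creutz, \emph{Global Monte Carlo algorithms for many-fermion systems}, Phys. Rev. D \textbf{38} (1988), 1228--1238.

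\bibitem{DSZ} P.~Dobson, J.~M. Sanz-Serna and K.~C. Zygalakis, \emph{Optimal scaling of MCMC algorithms: the Hamiltonian approach}, arXiv:2607.00586.

\bibitem{DKPR} S.~Duane, A.~D. Kennedy, B.~J. Pendleton and D.~Roweth, \emph{Hybrid Monte Carlo}, Phys. Lett. B \textbf{195} (1987), 216--222.

\bibitem{Gupta} S.~Gupta, A.~Irb\"ack, F.~Karsch and B.~Petersson, \emph{The acceptance probability in the hybrid Monte Carlo method}, Phys. Lett. B \textbf{242} (1990), 437--443.

\bibitem{HB} \emph{Heavy-ball acceleration beyond quadratics via Verlet energies}, preprint, arXiv:2612.10227.

\bibitem{MK} N.~Merhav and Y.~Kafri, \emph{Statistical properties of entropy production derived from fluctuation theorems}, J. Stat. Mech. (2010), P12022; arXiv:1010.2319.

\bibitem{Neal} R.~M. Neal, \emph{MCMC using Hamiltonian dynamics}, Handbook of Markov Chain Monte Carlo, Chapman \& Hall/CRC, 2011; arXiv:1206.1901.

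\bibitem{RV} L.~Riou-Durand and J.~Vogrinc, \emph{Metropolis adjusted Langevin trajectories: a robust alternative to Hamiltonian Monte Carlo}, arXiv:2202.13230.

\bibitem{Sal1} D.~S.~P. Salazar, \emph{Thermodynamic skewness relation from detailed fluctuation theorem}, arXiv:2208.11206.

\bibitem{Sal2} D.~S.~P. Salazar, \emph{Moment generating function bound from detailed fluctuation theorem}, arXiv:2302.02998.

\bibitem{VK} J.~Vogrinc and W.~S. Kendall, \emph{Counterexamples for optimal scaling of Metropolis--Hastings chains with rough target densities}, Ann. Appl. Probab. \textbf{31} (2021), 972--1019; arXiv:1910.09485.

\end{thebibliography}

\end{document}
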